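\documentclass[letterpaper,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Po{P_{\rm o}}
\def\M{\mathcal{M}}
\def\Yb{\bar Y}

\begin{document}
\title{Sharp Conditions for the Outage Slope and the Asymptotic
Deployment Gain in General Cellular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
As the SINR threshold $\theta$ tends to zero, the outage probability of a
cellular network is known to behave as $\kappa\theta^m$, provided that the base
stations form a mixing, motion-invariant point process obeying four technical
conditions, and that the fading has a CDF asymptotic to $at^m$ at zero and
finite moments of all orders. In this paper, we determine what this law
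requires. For an arbitrary stationary point process, a $p$th moment of the point
count and a $q$th moment of the contact distance suffice if $m(1/p+2/q)\le1$
and, when there is noise, $q\ge\alpha m$, where $\alpha$ is the path loss
exponent. This range is optimal. We then find all fading distributions of finite
mean for which the law holds in every network whose point count and contact
distance have all moments. There are exactly two types, and the second one has a
different constant $\kappa$.

Finally, under a mild moment assumption, we give a necessary and sufficient
condition on the fading for the asymptotic deployment gain to exist between any
two such networks. It involves only one signal and one interferer.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
The distribution of the signal-to-interference-plus-noise ratio (SINR) is
tractable if the base stations (BSs) form a Poisson point process (PPP)
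\cite{ABG}, but for few other models. Guo and Haenggi \cite[Thm.~1]{GH} showed
that the outage probability of many models nevertheless satisfies
\begin{equation}\label{law}
\Po(\theta)\sim\kappa\theta^m,\quad\theta\to0,\qquad 0<\kappa<\infty,
\end{equation}
where $m$ depends only on the fading. The outage curves of two such models are
then asymptotically shifts of each other, and the shift is called the
\emph{asymptotic deployment gain} (ADG).

Their theorem assumes that the BS process is motion-invariant and mixing, and
that it has bounded moment densities of all orders, positive Palm void
probabilities, a stochastic domination property of the interference, and a
contact distance with all moments finite. The fading must have a CDF
$F(t)\sim at^m$ as $t\to0$, and all of its moments must be finite. These
assumptions exclude lattices, the Gauss--Poisson process, cascaded Rayleigh
fading, and Fisher--Snedecor fading. One would like \eqref{law} and the ADG to
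be available with no assumptions at all. This turns out to be false, and our aim
is to locate the boundary.

\subsection{Related Work}
Later work on the lower tail of the SINR has concentrated on the value of
$\kappa$. Haenggi \cite{MISR} identified it, for Rayleigh fading, with the mean
interference-to-signal ratio (MISR). Ganti and Haenggi \cite{GaH} treated
general stationary models and other fading laws through higher moments of this
ratio, which they computed for the PPP. Their formulas presuppose that these
moments are finite. The systematic study \cite{GHG} relies on \cite{GH} for the
cellular lower tail, and notes that the nearest interferer alone gives the same
order under Nakagami fading. Sufficient conditions for the asymptotics of the
\emph{upper} tail are given in \cite{MS}. We know of no earlier optimal moment
conditions for \eqref{law}, and of no converse on the fading.

Our tools come from the theory of regular variation \cite{BGT}. The dominated
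convergence argument behind \eqref{law} is that of Breiman's lemma
\cite{Breiman}. The principle that a randomly weighted sum of heavy-tailed terms
is large because of a single term is also known \cite{RW,HM}. Recovering the
tail of a factor from that of a product is the inverse problem studied in
\cite{JMRS,HM}, where the answer depends on the zeros of a Mellin transform. Our
setting differs in that the same unknown distribution governs the signal and the
interferers, neither of its tails is assumed to be regularly varying, and the
weights must be generated by a stationary point process.

\subsection{Contributions}
Our results are as follows.
\begin{itemize}
\item We replace mixing, isotropy, and the four conditions of \cite{GH} by two
moment conditions, and we determine their exact range, endpoints included
(Theorem~\ref{th:net}).
\item We characterize the fading distributions of finite mean for which
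\eqref{law} is universal (Theorem~\ref{th:fad}).
\item We characterize the fading distributions for which the ADG always exists,
among those with finite moments of some order above $1$ and some order below $0$
(Theorem~\ref{th:adg}).
\end{itemize}
Section~II fixes the model. Section~III states the results and applies them to
special cases, and Section~IV concludes. The longer proofs are in the
appendices.

\section{System Model and Asymptotic Deployment Gain}
\subsection{System Model}
A \emph{network} is a stationary simple point process $\Phi$ on $\R^2$ that is
a.s.\ nonempty and has finite intensity. The user at the origin $o$ is served by
the nearest BS $x_0$, which is a.s.\ unique. Let $\xi=\|x_0\|$ be the contact
distance and $N=\Phi(B(o,1))$, where $B(z,r)$ is the open disk of radius $r$ at
$z$. The path loss is either singular, $\ell(x)=\|x\|^{-\alpha}$, or
non-singular, $\ell(x)=(1+\|x\|^\alpha)^{-1}$, with $\alpha>2$. The noise power
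is $W\ge0$. All results hold for each fixed choice of $\ell$ and $W$.

The fading variables $h_x$ are i.i.d.\ and independent of $\Phi$. They are
distributed as $h>0$, with CDF $F$, and we assume throughout that $\E h<\infty$.
We write $h_0=h_{x_0}$ and
\[
y_x=\frac{\ell(x)}{\ell(x_0)},\qquad w=\frac{W}{\ell(x_0)},\qquad
Y=w+\sum_x y_xh_x,\qquad \Yb=w+\sum_xy_x,
\]
where the sums run over $\Phi\setminus\{x_0\}$. The SINR is $h_0/Y$. We define
\[
\Po(\theta)=\P(h_0\le\theta Y),\qquad Q(\theta)=\P(h_0\le\theta h),
\]
with $h$ independent of $h_0$. Thus $\Po$ is the outage probability, and $Q$ is
the outage probability against one interferer of the same mean power as the
signal. Since $Y/\Yb$ is a convex combination of $1$ and the $h_x$, Jensen's
inequality gives, for $s>0$,
\begin{equation}\label{jensen}
\min\{1,\E h^s,(\E h)^s\}\,\Yb^s\le\E(Y^s\mid\Phi)
\le\max\{1,\E h^s,(\E h)^s\}\,\Yb^s .
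\end{equation}
The letters $c$ and $C$ denote constants whose values may change; in
inequalities they are positive. We use the convention $0\cdot\infty=0$.

\subsection{Asymptotic Deployment Gain}
\begin{definition}[ADG \cite{GH}]
Let $\theta_\Phi(\eta)=\inf\{\theta:\Po^\Phi(\theta)\ge\eta\}$. The ADG of
$\Phi$ over $\Psi$ is
$\hat G(\Phi,\Psi)=\lim_{\eta\to0}\theta_\Phi(\eta)/\theta_\Psi(\eta)$. We say
that it exists if the limit exists and lies in $(0,\infty)$.
\end{definition}
If the ADG exists and $G_1<\hat G(\Phi,\Psi)<G_2$, then, for all small $\theta$,
\begin{equation}\label{sandwich}
\Po^\Phi(G_1\theta)\le\Po^\Psi(\theta)\le\Po^\Phi(G_2\theta).
\end{equation}
A positive measurable function $g$ is \emph{regularly varying} with index $m$ if
$g(x\theta)/g(\theta)\to x^m$ as $\theta\to0$, for all $x>0$. If
$\Po^\Phi\sim\kappa_\Phi g$ and $\Po^\Psi\sim\kappa_\Psi g$ for such a $g$ with
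$m>0$, then
\begin{equation}\label{gain}
\hat G(\Phi,\Psi)=(\kappa_\Psi/\kappa_\Phi)^{1/m}.
\end{equation}

\section{Existence of the Asymptotic Deployment Gain}
\subsection{A General Class of Base Station Models}
\begin{definition}[Set $\M$]
$\M$ is the set of networks for which $N$ and $\xi$ have finite moments of all
orders.
\end{definition}
The class $\mathcal A$ of \cite{GH} is contained in $\M$, by its first and
fourth conditions. For networks with fewer moments, we define, for
$1\le p<\infty$ and $0<q<\infty$,
\[
d(p,q)=\begin{cases}(1/p+2/q)^{-1},&W=0,\\
\min\{(1/p+2/q)^{-1},\,q/\alpha\},&W>0.\end{cases}
\]

\subsection{Main Results}
We begin with a moment bound that assumes nothing about the dependence between
the points.

\begin{lemma}\label{lem:mom}
If $\E N^p<\infty$ and $\E\xi^q<\infty$, then $\E\Yb^{d(p,q)}<\infty$. In
particular, $\Yb$ has all moments if $\Phi\in\M$.
\end{lemma}
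\begin{proof}See Appendix~\ref{app:mom}.\end{proof}

\begin{theorem}\label{th:net}
Let $F(t)\sim at^m$ as $t\to0$, where $a,m>0$.
\begin{enumerate}
\item For every network, $\Po(\theta)/\theta^m\to\kappa=a\,\E Y^m\in(0,\infty]$.
The limit is finite if and only if $\E h^m<\infty$ and $\E\Yb^m<\infty$.
\item In particular, \eqref{law} holds if $\E h^m$, $\E N^p$ and $\E\xi^q$ are
finite and $m\le d(p,q)$.
\item This range is optimal. For all $p,q$ and every $d'>d(p,q)$, there is a
motion-invariant, mixing Cox network with $\E N^p<\infty$ and $\E\xi^q<\infty$
such that $\limsup_{\theta\to0}\Po(\theta)/\theta^{d'}=\infty$ for every fading
distribution.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\Po(\theta)=\E F(\theta Y)$ and $F(t)\le Ct^m$ for all $t$. As in
\cite{GH}, the limit follows by dominated convergence if $\E Y^m<\infty$.
Otherwise it follows from Fatou's lemma. Keeping only the nearest interferer
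shows that $\E Y^m<\infty$ requires $\E h^m<\infty$, and \eqref{jensen}
completes 1). Part 2) follows from Lemma~\ref{lem:mom}. Part 3) is proved in
Appendix~\ref{app:sharp}.
\end{proof}

\begin{corollary}
Let $F(t)\sim at^m$, $W>0$, and $\E N^p<\infty$ for
$p=\max\{1,\alpha m/(\alpha-2)\}$. Then \eqref{law} holds if and only if
$\E h^m<\infty$ and $\E\xi^{\alpha m}<\infty$.
\end{corollary}
\begin{proof}
We have $d(p,\alpha m)=m$ and $\Yb\ge W\xi^\alpha$.
\end{proof}

Next we remove the assumption on $F$. The following lemma contains both
directions of the characterization.

\begin{lemma}\label{lem:gauge}
Let $g$ be regularly varying with index $m>0$. If $m=1$, assume that
$g(\theta)=\theta$ or that $\E h^{1+\varepsilon}<\infty$ for some
$\varepsilon>0$.
\begin{enumerate}
\item Suppose that, as $\theta\to0$,
\begin{equation}\label{ab}
F(\theta)/g(\theta)\to a\in[0,\infty),\qquad
Q(\theta)/g(\theta)\to b\in(0,\infty).
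\end{equation}
Then every network with $\E\Yb^s<\infty$ for some $s>m$ satisfies
\begin{equation}\label{kappa}
\frac{\Po(\theta)}{g(\theta)}\to
a\,\E Y^m+(b-a\,\E h^m)\,\E\sum_xy_x^m\in(0,\infty).
\end{equation}
\item Conversely, if $\Po/g$ has a limit in $(0,\infty)$ for every
motion-invariant, mixing network in $\M$, then \eqref{ab} holds for some $a$
and $b$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:gauge}.\end{proof}

\begin{theorem}\label{th:fad}
For $m>0$ and any fading distribution of finite mean, the following are
equivalent.
\begin{enumerate}
\item The law \eqref{law} holds for every network in $\M$.
\item It holds for every motion-invariant, mixing network in $\M$.
\item The fading is of one of the following two types:
\begin{itemize}
\item[] Type I: $F(t)\sim at^m$ for some $a>0$, and $\E h^m<\infty$;
\item[] Type II: $F(t)=o(t^m)$, and $Q(\theta)\sim b\theta^m$ for some $b>0$.
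\end{itemize}
\end{enumerate}
For Type I, $\kappa=a\,\E Y^m$. For Type II, $\kappa=b\,\E\sum_xy_x^m$.
\end{theorem}
\begin{proof}
That 3) implies 1), with the stated constants, follows from
Lemma~\ref{lem:mom}, Theorem~\ref{th:net}, and Lemma~\ref{lem:gauge} with
$g(\theta)=\theta^m$. Clearly 1) implies 2). If 2) holds, then so does
\eqref{ab}. If $a=0$, the fading is of Type II. If $a>0$, Fatou's lemma applied
to $Q(\theta)=\E F(\theta h)$ gives $a\,\E h^m\le b$, so it is of Type I.
\end{proof}

Under Type I fading, outage is caused by a deep fade of the signal, and all
interferers contribute to $\kappa$ jointly with the noise. Under Type II fading,
it involves one exceptionally strong interferer, and the noise drops out.

The ADG can exist even if $\Po$ is not asymptotic to a power. In the next
result, no form of $\Po$ is assumed in advance.

\begin{theorem}\label{th:adg}
Assume $\E(h^{1+\varepsilon}+h^{-\varepsilon})<\infty$ for some
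$\varepsilon\in(0,1]$. The ADG exists for every pair of networks in $\M$ if and
only if $Q$ is regularly varying and
$\rho=\lim_{\theta\to0}F(\theta)/Q(\theta)$ exists. In that case the index $m$
of $Q$ is positive, every network in $\M$ satisfies
\[
\Po(\theta)\sim\kappa\,Q(\theta),\qquad
\kappa=\rho\,\E Y^m+(1-\rho\,\E h^m)\,\E\sum_xy_x^m,
\]
and the ADG is given by \eqref{gain}.
\end{theorem}
\begin{proof}See Appendix~\ref{app:adg}.\end{proof}

\subsection{Special Cases - Fading Types}
Under the moment assumption of \cite{GH}, the criteria involve only $F$.

\begin{corollary}\label{cor:light}
Let $\E h^n<\infty$ for all $n\in\mathbb N$. Then \eqref{law} holds for every
network in $\M$ if and only if $F(t)\sim at^m$ for some $a>0$. If also
$\E h^{-\varepsilon}<\infty$ for some $\varepsilon>0$, the ADG exists for every
pair in $\M$ if and only if $F$ is regularly varying.
\end{corollary}
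\begin{proof}
Let $g$ be regularly varying with index $m>0$, and let $F/g\to a<\infty$.
Dominated convergence, justified by the bound \eqref{potter} for $F$, gives
$Q/g\to a\,\E h^m$. Taking $g(\theta)=\theta^m$ excludes Type II. Taking $g=Q$
shows that $\rho>0$ in Theorem~\ref{th:adg}, so that $F$ is regularly varying.
Taking $g=F$, whose index is at least $\varepsilon$, gives the converse.
\end{proof}

\subsubsection{Cascaded Rayleigh Fading}
If $h$ is a product of two independent unit exponentials, then
$F(t)\sim t\log(1/t)$. Hence $\Po(\theta)\sim(\E\Yb)\,\theta\log(1/\theta)$ on
$\M$. The law \eqref{law} fails, but the ADG equals that for Rayleigh fading.

\subsubsection{Fisher--Snedecor Fading}
Let $h$ be a ratio of independent gamma variables with shapes $\mu>0$ and
$\nu>1$, so that $F(t)\sim ct^\mu$ and $\P(h>t)\sim c't^{-\nu}$. For $\mu<\nu$,
this is of Type I with $m=\mu$. For $\mu>\nu$, Breiman's lemma shows that it is
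of Type II with $m=\nu$. For $\mu=\nu$, $Q$ is regularly varying with index
$\nu$, since a product of independent variables with regularly varying tails of
the same index again has such a tail \cite{EG}. Moreover $\rho=0$ by Fatou's
lemma, because $\E h^\nu=\infty$. Thus for all $\mu\ge\nu$,
\[
\hat G(\Phi,\Psi)=
\Big(\E_\Psi\sum_xy_x^\nu\Big/\E_\Phi\sum_xy_x^\nu\Big)^{1/\nu},
\]
which does not depend on the noise power.

\subsubsection{Fading Without an ADG}
By Corollary~\ref{cor:light}, the ADG fails to exist for some pair in $\M$ under
log-normal shadowing alone. It also fails for $F(t)=t(1+\frac12\sin\log t)$,
$0<t\le1$, although in this case $\Po(\theta)=\Theta(\theta)$ for every network
in $\M$. A common slope therefore does not imply an asymptotic gain.

\subsection{Special Cases - Point Processes}
Randomly translated lattices and the Gauss--Poisson process lie outside
$\mathcal A$ but belong to $\M$, so all of our results apply to them. For
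Rayleigh fading and $\alpha=4$, every network with $\E N^2<\infty$ and
$\E\xi^4<\infty$ satisfies \eqref{law}, with or without noise. By
Theorem~\ref{th:net}, the exponent $4$ cannot be lowered, and the exponent $2$
cannot be lowered while the $4$ is kept.

\section{Conclusions}
We obtained the exact range of moment conditions on the BS process that
guarantees $\Po(\theta)\sim\kappa\theta^m$, and we found all fading
distributions of finite mean for which this law holds throughout $\M$. We also
reduced the existence of the ADG throughout $\M$ to a property of one signal and
one interferer.

Some limits of these results should be noted. The moment conditions are optimal
as a guarantee, whereas for an individual network the exact criterion is part 1)
of Theorem~\ref{th:net}. Theorem~\ref{th:adg} does not cover fading that has no
moment of negative order or no moment of order above $1$. Its converse part uses
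non-ergodic mixtures, and we have not shown that mixing networks suffice there,
as they do in Theorem~\ref{th:fad}.

\appendices
\section{Proof of Lemma \ref{lem:mom}}\label{app:mom}
Let $R(z)=\max\{1,\operatorname{dist}(z,\Phi)\}$ and $R=R(o)$. The field $R(z)$
is stationary and $1$-Lipschitz. For both path loss models,
\begin{equation}\label{weights}
w\le2WR^\alpha,\qquad
(\xi/\|x\|)^\alpha\le y_x\le\min\{1,\,2R^\alpha\|x\|^{-\alpha}\}.
\end{equation}
Hence $w\in L^{q/\alpha}$ and
$\sum_xy_x\le C\sum_{k\ge0}2^{-k\alpha}\Phi(B(o,2^kR))$. Put
$d_0=(1/p+2/q)^{-1}$. Since $\|\cdot\|_{d_0}^{\min\{1,d_0\}}$ is subadditive, it
suffices to prove that, for every $\varepsilon\in(0,1)$,
\begin{equation}\label{count}
\|\Phi(B(o,tR/2))\|_{d_0}\le Ct^{2+2\varepsilon/(pq)},\qquad t\ge2,
\end{equation}
and then to choose $\varepsilon$ so that the exponent is less than $\alpha$.
Here $C$ does not depend on $t$.

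Define $R_t^*(z)=\sup\{R(z'):\|z'-z\|\le tR(z')\}\ge R(z)$. We first bound its
$q$th moment. If $2^j\le R(z')<2^{j+1}$ and $\|z'\|\le tR(z')$, then
$R(\cdot)\ge2^{j-1}$ on the disk $B(z',2^{j-1})\subset B(o,3t2^j)$. Apply
Markov's inequality to the area of $\{R(\cdot)\ge2^{j-1}\}\cap B(o,3t2^j)$. It
shows that such a $z'$ exists with probability at most
$36t^2\,\P(R\ge2^{j-1})$. Summing over $j\ge0$ gives
\begin{equation}\label{star}
\E R_t^*(o)^q\le Ct^2\,\E R^q.
\end{equation}

Next, let $X(z)=\Phi(B(z,1))^p$ and
\[
A_t=\frac1{(tR)^2}\int_{\|z\|\le tR}X(z)
\Big(\frac{R}{R_t^*(z)}\Big)^{\varepsilon}dz .
\]
By stationarity, shifting $z$ to the origin,
\[
\E A_t=\E\bigg[X(o)\int\frac{\mathbf 1(\|z\|\le tR(z))}{(tR(z))^2}
\Big(\frac{R(z)}{R_t^*(o)}\Big)^{\varepsilon}dz\bigg].
\]
The points with $2^j\le R(z)<2^{j+1}$ contribute at most
$4\pi(2^{j+1}/R_t^*(o))^\varepsilon$ to the integral, and they contribute
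nothing if $2^j>R_t^*(o)$. The sum over $j$ is geometric, so
$\E A_t\le C\,\E N^p$.

If $\|z\|\le tR$, then $R_t^*(z)\le R_{2t}^*(o)$. Indeed, a point $z'$ with
$\|z'-z\|\le tR(z')$ satisfies either $R(z')\le R$ or $\|z'\|\le2tR(z')$. Using
$tR/2\ge1$ and H\"older's inequality, we get
\begin{align*}
\pi\Phi(B(o,tR/2))&\le\int_{B(o,tR)}\Phi(B(z,1))\,dz
\le(\pi t^2R^2)^{1-1/p}\Big(\int_{B(o,tR)}X(z)\,dz\Big)^{1/p}\\
&\le Ct^2R^{2-\varepsilon/p}\,R_{2t}^*(o)^{\varepsilon/p}\,A_t^{1/p}.
\end{align*}
Since $(2-\varepsilon/p)/q+\varepsilon/(pq)+1/p=1/d_0$, H\"older's inequality
and \eqref{star} give \eqref{count}.\qed

\section{Proof of Theorem \ref{th:net}, Part 3}\label{app:sharp}
Write $d=d(p,q)$ and fix $q'\in(q,qd'/d)$. For $n\ge1$, let $r_n=2^n$, and let
the $\Pi_n$ be independent PPPs of intensities $r_n^{-2-q'}$. We call the disks
$B(z,r_n)$, $z\in\Pi_n$, holes, and we denote by $\mathcal V$ the set not
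covered by any hole. Let $\Phi$ be the Cox process with intensity function
\[
\Lambda(z)=\mathbf 1_{\mathcal V}(z)
\Big(1+\sum_nr_n^{q/p}\,\Pi_n(B(z,2r_n))\Big).
\]
It is motion-invariant. It is a translation-equivariant function of a marked
Poisson process, so it is mixing.

\emph{Moment of $N$.} The variable $\Pi_n(B(o,2r_n))$ is Poisson with mean
$4\pi r_n^{-q'}$. Hence $\|\Lambda(o)\|_p\le1+C\sum_nr_n^{(q-q')/p}<\infty$, and
$\E N^p<\infty$.

\emph{Moment of $\xi$.} Choose $\beta\in(0,1)$ with $\beta(2+q')-2>q$, and let
$r$ be large. The probability that a hole of radius greater than $r^\beta$ meets
$B(o,r)$ is at most
\[
\sum_{r_n>r^\beta}\pi(r+r_n)^2r_n^{-2-q'}\le Cr^{2-\beta(2+q')}.
\]
We may assume that $\Phi$ contains $\Phi_1\cap\mathcal V$, where $\Phi_1$ is a
unit PPP independent of the holes. Choose at least $cr^{2-2\beta}$ unit disks in
$B(o,r)$ whose centers are more than $2r^\beta+2$ apart. For each of them,
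consider the event that it contains a point of $\Phi_1$ and meets no hole of
radius at most $r^\beta$. These events are independent, and each has probability
at least $(1-e^{-\pi})\exp(-\pi\sum_n(r_n+1)^2r_n^{-2-q'})>0$. Therefore
\[
\P(\xi>r)\le Cr^{2-\beta(2+q')}+\exp(-cr^{2-2\beta}),
\]
and $\E\xi^q<\infty$.

\emph{Outage.} With probability at least $cr_n^{-q'}$, the process $\Pi_n$ has
exactly one point $z$ in $B(o,r_n/2)$. Condition on this event and on $z$. Then
$\xi\ge r_n/2$. Each point of the annulus $B(z,2r_n)\setminus B(z,r_n)$ lies in
$\mathcal V$ with probability at least $v=\exp(-\pi\sum_kr_k^{-q'})>0$. So, with
probability at least $v/2$, a fraction at least $v/2$ of the annulus lies in
$\mathcal V$. On that part, $\Lambda\ge r_n^{q/p}$. Thus, for large $n$, the
annulus contains at least $cr_n^{2+q/p}$ interferers with conditional
probability at least $v/4$. By \eqref{weights}, each has $y_x\ge5^{-\alpha}$.
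Also $w\ge W(r_n/2)^\alpha$. By the definition of $d$,
\[
\P(\Yb\ge cr_n^{q/d})\ge cr_n^{-q'}.
\]
Replacing each $h_x$ by $\min\{h_x,1\}$ bounds $Y/\Yb$ from below by a variable
in $[0,1]$ with conditional mean at least $\E\min\{h,1\}$. Hence
$\P(Y\ge c\Yb\mid\Phi)\ge c$, and $\Po(\theta)\ge c\,\P(\Yb\ge C/\theta)$. It
follows that $\Po(\theta)\ge c\theta^{dq'/q}$ along a sequence $\theta\to0$.
Since $dq'/q<d'$, the proof is complete.\qed

\section{Proof of Lemma \ref{lem:gauge}}\label{app:gauge}
\subsection{Limit Pairs}
In both parts of the lemma, $Q=O(g)$. In part 2), this holds because
$\Po(\theta)\ge\P(\max_xy_x\ge\frac12)\,Q(\theta/2)$ for the PPP. Since
$Q(\theta)\ge\P(h\ge c)F(c\theta)$, we also have $F=O(g)$.

Potter's bound \cite[Thm.~1.5.6]{BGT} states that for $\eta>0$ there is
$\theta_0$ such that
$g(\theta x)/g(\theta)\le2\max\{x^{m-\eta},x^{m+\eta}\}$ whenever
$\theta,\theta x\le\theta_0$. For $\theta x>\theta_0$, we use $F,Q\le1$ and
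$1/g(\theta)\le C(\theta_0/\theta)^{m+\eta}$. Thus, for all small $\theta$ and
all $x>0$,
\begin{equation}\label{potter}
F(\theta x),\ Q(\theta x)\le Cg(\theta)\max\{x^{m-\eta},x^{m+\eta}\}.
\end{equation}
By Helly's selection theorem, every sequence tending to $0$ has a subsequence
$(\theta_n)$ along which
\[
F(\theta_nx)/g(\theta_n)\to f(x),\qquad
Q(\theta_nx)/g(\theta_n)\to\varphi(x)\qquad\text{for all }x\ge0.
\]
We call $(f,\varphi)$ a \emph{limit pair}. Both functions are nondecreasing and
at most $Cx^m$. Define
\[
\chi(x)=\varphi(x)-\E f(xh)
=\lim_{M\to\infty}\lim_{n\to\infty}
\frac{\P(h_0\le\theta_nxh,\ h>M)}{g(\theta_n)}.
\]
The second expression shows that $\chi$ is nondecreasing and
$0\le\chi\le\varphi$.

\begin{lemma}\label{lem:limit}
Let $Y=w+\sum_xy_xh_x$, where $w\ge0$ and $y_x\in[0,1]$ are any random weights
independent of the fading, and $\E\Yb^s\le H<\infty$ for some $s>m$. Put
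$L(u)=\E f(uY)+\E\sum_x\chi(uy_x)$. Then, for $0<u<u'$,
\begin{equation}\label{limit}
L(u)\le\liminf_n\frac{\P(h_0\le u\theta_nY)}{g(\theta_n)}
\le\limsup_n\frac{\P(h_0\le u\theta_nY)}{g(\theta_n)}\le L(u')<\infty.
\end{equation}
If $m\le1$, then $\chi=0$. If $m>1$, then for $M\ge1$,
\begin{equation}\label{ui}
\E[f(uY);Y\ge M]\le C\Big(M^{-\delta}+\E\sum_xy_x^m\Big),
\end{equation}
where $C$ and $\delta>0$ depend on the weights only through $s$ and $H$.
\end{lemma}

\begin{proof}
First let $m\le1$. There is $s'\in[m,s]$ with $\E h^{s'}<\infty$ and
$F(\theta x)\le Cg(\theta)(1+x^{s'})$. For $g(\theta)=\theta$, take $s'=1$.
Otherwise take $s'$ slightly above $m$ and use \eqref{potter}. By
\eqref{jensen}, $\E Y^{s'}<\infty$. Dominated convergence shows that $\chi=0$
and that the ratio in \eqref{limit} tends to $L(u)<\infty$.

Now let $m>1$. From $\P(h\ge t)F(c)\le Q(c/t)$, we get $\E h^\gamma<\infty$ for
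all $\gamma\in(0,m)$. Put $\sigma=\min\{s,2\}>1$, and choose $\gamma\in[1,m)$
and $\beta\in(0,1)$ such that $m'=\min\{\beta\gamma\sigma,\beta s\}>m$. Let
$\P'$ and $\E'$ be conditional on the weights, and let
$\mu(t)=\sum_x\P'(y_xh\ge t)$. Markov's inequality gives
$\mu(t)\le Ct^{-\gamma}\Yb$, so $\E\mu(t)^\sigma\le Ct^{-\gamma\sigma}$. We
claim that, for each $\lambda\in(0,1)$,
\begin{equation}\label{jump}
\E\mu(t)-Ct^{-m'}\le\P(Y\ge t)\le\E\mu(\lambda t)+Ct^{-m'},\qquad t\ge1.
\end{equation}
The lower bound follows from
$\P'(Y\ge t)\ge1-e^{-\mu(t)}\ge\mu(t)-\mu(t)^\sigma$. For the upper bound, we
use the standard truncation argument. If $Y\ge t$, then one of the following
occurs.
\begin{itemize}
\item Some term $y_xh_x$ is at least $\lambda t$. This has probability at most
$\E\mu(\lambda t)$.
\item Two terms are at least $t^\beta$. This has probability at most
$\E\min\{1,\mu(t^\beta)^2\}\le\E\mu(t^\beta)^\sigma\le Ct^{-m'}$.
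\item The sum $Y'=w+\sum_xy_xh_x\mathbf 1(y_xh_x<t^\beta)$ is at least
$(1-\lambda)t$. On $\{\Yb\le t^\beta\}$, the inequality $e^z\le1+2z$ for
$z\in[0,1]$ gives $\E'\exp(Y'/t^\beta)\le\exp(1+2\E h)$. So this event has
probability at most $Ht^{-\beta s}+C\exp(-(1-\lambda)t^{1-\beta})$.
\end{itemize}
This proves \eqref{jump}.

Let $T=\max\{M,h_0/(u\theta_n)\}$. It is independent of $Y$, and
$\{h_0\le u\theta_nY,\ Y\ge M\}=\{Y\ge T\}$. We apply \eqref{jump} at $t=T$. By
\eqref{potter}, with $\delta=(m'-m)/2$, the error term satisfies
\[
\E T^{-m'}=m'\int_M^\infty t^{-m'-1}F(u\theta_nt)\,dt
\le CM^{-\delta}g(\theta_n).
\]
For the main terms and $\lambda\in(0,1]$, we have
\begin{align*}
\frac{\E\mu(\lambda T)}{g(\theta_n)}
&=\E\sum_x\frac{Q(u\theta_ny_x/\lambda)
-\E'[F(u\theta_ny_xh/\lambda);\,y_xh<\lambda M]}{g(\theta_n)}\\
&\to\E\sum_x\Big(\varphi(uy_x/\lambda)
-\E'[f(uy_xh/\lambda);\,y_xh<\lambda M]\Big).
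\end{align*}
The passage to the limit is justified by \eqref{potter} with $\eta=m-1$, which
bounds each summand by $Cy_x$. The limit is at most $C\,\E\sum_xy_x^m$, so
Fatou's lemma gives \eqref{ui}. As $M\to\infty$, the limit decreases to
$\E\sum_x\chi(uy_x/\lambda)$. Finally, by bounded convergence,
\[
\P(h_0\le u\theta_nY,\ Y<M)/g(\theta_n)\to\E[f(uY);Y<M].
\]
Adding the two parts, letting $M\to\infty$, and taking $\lambda=u/u'$ in the
upper bound gives \eqref{limit}.
\end{proof}

\subsection{Proof of Part 1}
Under \eqref{ab}, the only limit pair is $f(x)=ax^m$, $\varphi(x)=bx^m$, and
$\chi(x)=(b-a\,\E h^m)x^m$. Then $L$ is continuous, and \eqref{limit} gives
\eqref{kappa}. Both terms there are nonnegative. The first is positive if $a>0$,
and the second is positive if $a=0$.

\subsection{Proof of Part 2}
Call a motion-invariant, mixing network in $\M$ a \emph{test network}, and let
$\kappa$ be its limit of $\Po/g$. By \eqref{limit},
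$L(u)\le\kappa u^m\le L(u')$ for all $u<u'$. Hence
\begin{equation}\label{eq}
\E f(uY)+\E\sum_x\chi(uy_x)=\kappa u^m
\end{equation}
for all $u>0$ and every limit pair. We will deduce that there is only one limit
pair. Call a random variable $V\ge0$ \emph{admissible} if there is a constant
$c_V$ such that $\E f(uV)=c_Vu^m$ for all $u>0$ and every limit pair.

\emph{Step 1: Dense networks produce admissible variables.} Consider a sequence
of test networks, with variables $Y_n$, $\Yb_n$ and constants $\kappa_n$, and
numbers $K_n\to\infty$. Put $X_n=Y_n/K_n$. Suppose that $\Yb_n/K_n$ is bounded
in every $L^s$ and that $\E(X_n\mid\Phi_n)$ converges in distribution to $V$. We
show that $V$ is admissible.

Truncating the fading at $M$ and using $y_x\le1$, we get
\[
\E|X_n-\E(X_n\mid\Phi_n)|\le CMK_n^{-1/2}+C\,\E[h;h>M].
\]
So $X_n$ converges in distribution to $V$ and is uniformly integrable. Replacing
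$u$ by $u/K_n$ in \eqref{eq} gives
\[
\E f(uX_n)+\E\sum_x\chi(uy_x/K_n)=\kappa_nK_n^{-m}u^m.
\]
The second term vanishes if $m\le1$. If $m>1$, it tends to $0$ because
$\E\sum_x(y_x/K_n)^m\le CK_n^{1-m}$. Moreover,
$\lim_{M\to\infty}\limsup_n\E[f(uX_n);X_n\ge M]=0$. For $m\le1$ this follows
from $f(x)\le Cx^m$, and for $m>1$ it follows from \eqref{ui} applied to $X_n$.

The monotone function $f$ is continuous at $0$. So, for all but countably many
$u$, it is a.s.\ continuous at $uV$, and then $\E f(uX_n)\to\E f(uV)<\infty$.
Thus $\kappa_nK_n^{-m}$ converges to a constant $c_V$, which does not involve
the limit pair. We obtain $\E f(uV)=c_Vu^m$ for these $u$, and for all $u$ by
monotonicity. The same argument shows that a limit in distribution of uniformly
bounded admissible variables is admissible.

\emph{Step 2: $f(x)=ax^m$, with the same $a$ for every limit pair.} For
non-singular path loss, take the PPP of intensity $K_n=n$. Then $\xi\to0$, and
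$n^{-1}\sum_{x\in\Phi_n}\ell(x)$ is an average of $n$ i.i.d.\ variables with all
moments finite. Step 1 applies with the constant $V=\E h\int\ell$, and the claim
follows.

For singular path loss, fix $\tau\in(0,1/4)$. Let $\Pi$ be a Mat\'ern type II
hard-core process with hard-core distance $1/\tau$. Let $\Phi_n$ be the Cox
process with intensity
\begin{itemize}
\item $0$ on the holes $B(z,\tau)$, $z\in\Pi$;
\item $n$ on the annuli $B(z,1)\setminus B(z,\tau)$, $z\in\Pi$;
\item $K_n=n^2$ on the remaining set $\Omega$.
\end{itemize}
It is motion-invariant and mixing, as in Appendix~\ref{app:sharp}. The holes
cover less than half of $B(o,r)$ for $r\ge1$, so $\xi$ has a Gaussian tail,
uniformly in $n$. Also, $\Phi_n$ is a thinning of a PPP of intensity $K_n$. Thus
$\Phi_n$ is a test network. By \eqref{weights},
$\Yb_n\le CR^\alpha(1+\sum_x(1+\|x\|)^{-\alpha})$, so $\Yb_n/K_n$ is bounded in
every $L^s$.

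Condition on $\Pi$, and let $\zeta$ be the distance from $o$ to the complement
of the holes. Suppose first that $o$ is interior to $\Omega$. Then $\Phi_n$
agrees near $o$ with the PPP containing it, so $\sum_xy_x$ stays bounded in
probability. Suppose next that $o\notin\Omega$. Then $\xi\to\zeta$, the annuli
contribute $O(n)$ to $\sum_xy_x$ in probability, and the law of large numbers
applies on $\Omega$. In both cases $w/K_n\to0$. By Step 1,
\[
V_\tau=\begin{cases}\E h\cdot\zeta^\alpha\int_\Omega\|x\|^{-\alpha}dx,
&\zeta>0,\\0,&\zeta=0,\end{cases}
\]
is admissible.

Since $f(0)=0$, admissibility is preserved by scaling and by conditioning on
positivity. Given $\zeta>0$, the origin is uniformly distributed in its hole, so
$\zeta/\tau$ has density $2(1-t)$ on $(0,1)$. On the same event,
$\int_\Omega\|x\|^{-\alpha}dx\to2\pi/(\alpha-2)$ uniformly as $\tau\to0$.
Letting $\tau\to0$ in $V_\tau/\tau^\alpha$, we conclude that
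$\int_0^1f(ut^\alpha)(1-t)\,dt=cu^m$, with the same $c$ for every limit pair.
With $u=v^\alpha$, this reads
\[
\int_0^vf(z^\alpha)(v-z)\,dz=cv^{\alpha m+2}.
\]
Differentiating twice gives $f(x)=ax^m$ almost everywhere, hence everywhere by
monotonicity.

\emph{Step 3: $\chi(x)=a'x^m$, with the same $a'$ for every limit pair.} For
$m\le1$, we have $\chi=0$. Let $m>1$. By Step 2 and \eqref{eq}, each PPP
satisfies $\E\sum_x\chi(uy_x)=cu^m$, with $c$ independent of the limit pair. For
a PPP of intensity $\lambda$, the mean number of interferers with $\xi/\|x\|>t$
is $\lambda\pi\,\E\xi^2\,(t^{-2}-1)=t^{-2}-1$ (see also \cite{GaH}). So, for
singular path loss,
\begin{equation}\label{chi}
\int_0^1\chi(ut^\alpha)\,2t^{-3}dt=cu^m.
\end{equation}
For non-singular path loss, rescale the PPP to unit intensity. The weights
become $(\lambda^{\alpha/2}+\xi^\alpha)/(\lambda^{\alpha/2}+\|x\|^\alpha)$, and
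they decrease to $(\xi/\|x\|)^\alpha$ as $\lambda\to0$. Since $\chi(uy)\le Cy$
on $[0,1]$ and $\chi$ has only countably many discontinuities, dominated
convergence again gives \eqref{chi}. We rewrite \eqref{chi} as
$2\int_0^v\chi(z^\alpha)z^{-3}dz=cv^{\alpha m-2}$ and differentiate, which
proves the claim.

Every limit pair therefore has $f(1)=a$ and $\varphi(1)=b$, where
$b=a\,\E h^m+a'$. So both limits in \eqref{ab} exist. If $b=0$, then $f=\chi=0$,
and \eqref{eq} would give $\kappa=0$. Hence $b>0$.\qed

\section{Proof of Theorem \ref{th:adg}}\label{app:adg}
For sufficiency, Markov's inequality gives $Q(\theta)=O(\theta^\varepsilon)$, so
the index of $Q$ is positive. The limit $\rho$ is finite because
$Q(\theta)\ge\P(h\ge c)F(c\theta)$. Now apply Lemma~\ref{lem:gauge} with $g=Q$.

For necessity, assume that the ADG exists for every pair in $\M$. Let $\Psi_K$
be the lattice $(K^{-1}\Z)\times\Z$, translated uniformly at random, and let
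$Z_K=Y/h_0$ be its reciprocal SINR. We will prove that $g=\Po^{\Psi_1}$ is
regularly varying with an index $m>0$. Then \eqref{sandwich} gives
$\Po^\Phi/g\to\hat G(\Phi,\Psi_1)^{-m}$ for all $\Phi\in\M$, and part 2) of
Lemma~\ref{lem:gauge} completes the proof.

Let $S=\sum_{j\in\Z^2\setminus\{o\}}h_j(1+\|j\|)^{-\alpha}$, and let
$S_1,S_2,\dots$ be i.i.d.\ copies of $S$, independent of $h_0$. With probability
$1/2$, the origin is at distance at least $1/4$ from all horizontal lines of
$\Psi_K$. Splitting $\Psi_K$ into $K$ translates of $\Z^2$ and using
\eqref{weights}, we obtain
\begin{equation}\label{compare}
\P(Z_1\ge t)\le\P\Big(\frac{C(1+S)}{h_0}\ge t\Big),\qquad
\P(Z_K\ge t)\ge\frac12\,\P\Big(\frac{c(S_1+\dots+S_K)}{h_0}\ge t\Big),
\end{equation}
with $c$ and $C$ independent of $K$. In particular, $\E Z_1^\varepsilon<\infty$.

\emph{Step 1: Some moment of $Z_1$ is infinite.} Suppose not. Let $\Psi$ equal
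$\Psi_{4^j}$ with probability proportional to $j\,\P(Z_1\ge2^j)+4^{-j^2}$, for
$j\ge1$. These probabilities decay faster than every power of $4^{-j}$, so
$\Psi\in\M$. By \eqref{compare} and the law of large numbers,
$\P(Z_K\ge cK)\ge c$ for large $K$. Hence $\Po^\Psi(C4^{-j})>g(2^{-j})$ for all
large $j$. This contradicts \eqref{sandwich}.

\emph{Step 2: $\hat G(\Psi_K,\Psi_1)<1$ for some $K$.} Suppose not. Then, for
each $K$, there is $t_K$ such that $\P(Z_K\ge t)\le\P(2Z_1\ge t)$ for
$t\ge t_K$. Fix $s>1$. For $M\ge1$, let $\psi(z)=\min\{z^s,Mz^\varepsilon\}$ and
$J=\E\psi(S/h_0)<\infty$. The constants in this step do not depend on $K$ or
$M$.

We have $\psi(tz)\le t^s\psi(z)$ for $t\ge1$, and
$\P(S\ge c)\,\E\psi(c/h_0)\le J$. With \eqref{compare}, this gives
$\E\psi(Z_1)\le CJ$. Since $\psi(z)^{1/\varepsilon}/z$ is nondecreasing,
$\psi^{1/\varepsilon}$ is superadditive. By the power mean inequality,
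\[
\psi\Big(\sum_{i=1}^Kz_i\Big)
\ge\Big(\sum_{i=1}^K\psi(z_i)^{1/\varepsilon}\Big)^{\varepsilon}
\ge K^{\varepsilon-1}\sum_{i=1}^K\psi(z_i).
\]
Together with \eqref{compare}, this yields
\[
cK^\varepsilon J\le\E\psi(Z_K)\le t_K^s+\E\psi(2Z_1)\le t_K^s+CJ.
\]
Choosing $K$ with $cK^\varepsilon\ge C+1$ bounds $J$ uniformly in $M$. Letting
$M\to\infty$ gives $\E Z_1^s<\infty$. Since $s$ is arbitrary, this contradicts
Step 1.

\emph{Step 3: Mixtures force regular variation.} This step is a
convergence-of-types argument, as in de Haan's theory \cite[Ch.~3]{BGT}. Fix $K$
as in Step 2. For $\lambda\in[0,1]$, let $\Phi_\lambda\in\M$ equal $\Psi_K$ with
probability $\lambda$ and $\Psi_1$ otherwise. Define
\[
\Delta_\lambda=-\log\hat G(\Phi_\lambda,\Psi_1),\qquad
T_\lambda(u)=\int_0^\infty\Po^{\Phi_\lambda}(e^{-u-v})\,e^{-v}dv,
\]
and write $T=T_0$ and $\Delta=\Delta_1>0$. By Step 1, $g$ is positive
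everywhere, so $T$ is strictly decreasing. Also $T(u)=O(e^{-\varepsilon u})$,
and by Step 1, $T$ does not decay faster than every exponential.

Put $D(u,v)=T(u-v)-T(u)$ and $A(u)=T_1(u)-T(u)$. Since $T_\lambda=T+\lambda A$,
\eqref{sandwich} shows that, for all large $u$,
\begin{equation}\label{mix}
D(u,v)\le\lambda A(u)\ \text{ if }v<\Delta_\lambda,\qquad
D(u,v)\ge\lambda A(u)\ \text{ if }v>\Delta_\lambda.
\end{equation}
Taking $\lambda=1$ gives $0<D(u,v)\le A(u)$ for $0<v<\Delta$ and large $u$. If
$0<v<v'<\Delta$, then every $\lambda$ satisfies $v<\Delta_\lambda$ or
$v'>\Delta_\lambda$. So \eqref{mix} implies
\[
\limsup_{u\to\infty}\frac{D(u,v)}{A(u)}\le
\liminf_{u\to\infty}\frac{D(u,v')}{A(u)}.
\]
Consequently, $\omega(v)=\lim_{u\to\infty}D(u,v)/A(u)$ exists for all but
countably many $v\in(0,\Delta)$.

Suppose that $\omega(v)=0$ for some $v\in(\Delta/2,\Delta)$. By \eqref{mix},
$A(u)\le D(u,2v)=D(u,v)+D(u-v,v)$, so $D(u,v)/D(u-v,v)\to0$. Since
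$T(u)=\sum_{j\ge1}D(u+jv,v)$, the function $T$ would decay faster than every
exponential, which is excluded.

We may therefore fix $v_0\in(0,\Delta)$ with $\omega(v_0)>0$. For almost every
$v\in(0,\Delta-v_0)$,
\[
\frac{D(u-v,v_0)}{D(u,v_0)}=\frac{D(u,v+v_0)-D(u,v)}{D(u,v_0)}
\to\frac{\omega(v+v_0)-\omega(v)}{\omega(v_0)}.
\]
This limit is not $0$, since otherwise $D(u+jv,v_0)\to\infty$ as $j\to\infty$,
whereas $D\le1$. The characterization theorem \cite[Thm.~1.4.1]{BGT} states that
if such ratios of a positive measurable function have finite positive limits for
a set of $v$ of positive measure, then they converge to $e^{mv}$ for all $v$ and
some real $m$. Here $m>0$, because $D(u,v_0)=O(e^{-\varepsilon u})$. Summing the
increments gives $T(u)\sim D(u,v_0)/(e^{mv_0}-1)$.

Hence $\int_0^\theta g(t)\,dt=\theta\,T(-\log\theta)$ is regularly varying with
index $m+1$. By the monotone density theorem \cite[Sec.~1.7]{BGT}, a monotone
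function whose integral has this property is regularly varying with index $m$.
This applies to $g$ and completes the proof.\qed

\end{document}
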